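\documentclass[aps,twocolumn,prl,tightenlines,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Sandwich superfluidity of trapped Fermi gases with mass and
population imbalances beyond the local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped heavy-light Fermi mixture can become superfluid in a shell
between two normal regions. We derive the finite temperature boundary
of this sandwich phase without the local density approximation. The
theory is asymptotically exact at weak coupling and large atom number
$N$, for any mass ratio, and it includes Hartree shifts, particle-hole
fluctuations and arbitrary spatial modulation of the gap. The reduced
transition temperature depends on one parameter,
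$\tau_0\propto N^{1/6}T_0/E_F$, where $T_0$ is the local density result
and $E_F$ the Fermi energy. A pairing instability exists only for
$\tau_0>\tau_c$, with $1.24<\tau_c<1.33$. For $\tau_0<0.70$, first order
transitions are excluded as well. The shell therefore needs of order
$(E_F/T_0)^6$ atoms, whereas a superfluid core needs about
$(E_F/T_0)^3$. It disappears at large mass ratio, and it can split into
two caps in an elongated trap.
\end{abstract}

\maketitle

Mixtures of two fermionic species allow pairing to be studied between
atoms that differ in mass, number and confinement. Interspecies Feshbach
resonances are known in $^6$Li--$^{40}$K, $^{40}$K--$^{161}$Dy and
$^6$Li--$^{53}$Cr \cite{Expt}. Zero temperature calculations predicted
that the superfluid in such a mixture can form a shell away from the
trap center \cite{Lin,Pao,Bausmerth}. Wang, Guo and Chen \cite{Wang}
obtained finite temperature phase diagrams numerically from a pairing
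fluctuation theory. They found that this sandwich structure sets in
above a threshold mass ratio and fills nearly all of the paired region
on the Bardeen-Cooper-Schrieffer (BCS) side. Their calculation uses the
local density approximation (LDA). It leaves out the incoherent self
energy, the particle-hole channel and Fulde-Ferrell-Larkin-Ovchinnikov
(FFLO) states \cite{FFLO}. The later self-consistent $T$-matrix study of
Pini \textit{et al.}\ \cite{Pini} also uses the LDA, and is limited to
superfluidity that starts at the center. Iskin and Williams \cite{Iskin}
found clear departures from the LDA in a numerical Bogoliubov--de Gennes
solution for 1632 atoms at zero temperature. For a balanced gas, the
correction to the LDA transition temperature is known analytically
\cite{BP}. To our knowledge there is no such result for the shell, and
no criterion for its existence at a given atom number.

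In this paper we supply both for the BCS regime. Pairing starts on the
sphere where the two local Fermi momenta take a common value $k_0$. At a
small distance $x$ outside it they differ by
$k_\uparrow-k_\downarrow=-x/\ell^2$, which defines a length $\ell$. Let
$T_0$ be the transition temperature of the uniform mixture with both
Fermi momenta equal to $k_0$, and let $v=k_0/m$, where $m$ is the average
mass. The LDA predicts $T_c=T_0$, so that a shell always forms. We find
instead that the equilibrium problem depends only on
\begin{equation}
\tau=2\pi T\ell/v,\qquad \tau_0=2\pi T_0\ell/v .
\label{eq:tau}
\end{equation}
The normal state has a pairing instability if and only if $\tau_0$
exceeds a universal number,
\begin{equation}
1.24<\tau_c<1.33 .
\label{eq:main}
\end{equation}
For $\tau_0<0.70$ the normal state is the global minimum at every
temperature. These bounds hold for gaps of arbitrary shape, including
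all FFLO states. We also bound the whole curve $T_c/T_0$, show that the
transition is never reentrant, and express $\tau_0$ through the
experimental parameters.

We take $\hbar=k_B=1$ and use the notation of Ref.~\cite{Wang}. The heavy
($\uparrow$) and light ($\downarrow$) atoms have masses $m_\sigma$, trap
frequencies $\omega_\sigma$ and scattering length $a<0$. The polarization
is $p=(N_\uparrow-N_\downarrow)/N$, the reduced mass is $m_r$, and
$E_F=(3N)^{1/3}\omega_\uparrow=k_F^2/2m$. We assume
$\lambda\equiv m_\uparrow\omega_\uparrow/m_\downarrow\omega_\downarrow>1$;
for $\lambda<1$ the species exchange roles. To leading order the normal
state has
\begin{equation}
k_\sigma^2(r)=2m_\sigma\omega_\sigma(6N_\sigma)^{1/3}
-m_\sigma^2\omega_\sigma^2r^2 .
\label{eq:TF}
\end{equation}
With $A_\pm=\lambda(1\pm p)^{1/3}-(1\mp p)^{1/3}$, the two profiles cross
at
\begin{equation}
r_0^2=\frac{2(3N)^{1/3}A_+}{m_\downarrow\omega_\downarrow(\lambda^2-1)},
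\qquad
\frac{k_0^2}{k_F^2}=\frac{m_\uparrow A_-}{m(\lambda^2-1)} .
\label{eq:cross}
\end{equation}
This crossing is the known origin of the shell \cite{Lin,Iskin}. It
exists for $|p|<p_0=(\lambda^3-1)/(\lambda^3+1)$. Differentiation gives
$\ell^{-2}=m_\downarrow^2\omega_\downarrow^2(\lambda^2-1)r_0/k_0$, or
\begin{equation}
(k_0\ell)^2=
\frac{2(3N)^{1/3}(\lambda A_-)^{3/2}}{(\lambda^2-1)^2A_+^{1/2}} .
\label{eq:ell}
\end{equation}

We let $N\to\infty$ at fixed $\tau$, $\tau_0$, $p$, and fixed mass and
frequency ratios. Then $\epsilon\equiv1/k_0\ell$, $\ell/r_0$ and $T_0/E_F$
are all of order $N^{-1/6}$, and $k_0|a|\sim1/\ln N$. Both the pair size
and the shell thickness are of order $\ell$. The LDA therefore fails,
while the quasiclassical theory \cite{QC} applies. In that theory each
straight line, with direction $\nn$ and arc length $s$, carries the
Andreev Hamiltonian
\begin{equation}
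h=\begin{pmatrix}
v_\uparrow\big(-i\partial_s+\frac{x}{2\ell^2}\big)&\Delta\\[2pt]
\Delta^*&v_\downarrow\big(i\partial_s+\frac{x}{2\ell^2}\big)
\end{pmatrix},
\label{eq:h}
\end{equation}
where $v_\sigma=k_0/m_\sigma$. There are $k_0^2/4\pi^2$ lines per unit
transverse area and solid angle. Relative to the normal state, the
thermodynamic potential is
\begin{equation}
\Omega_T[\Delta]=\!\int\!\dd^3r\frac{|\Delta|^2}{|\tilde g|}
+\frac{k_0^2}{\pi}\Big\langle\!\int\!\dd^2r_\perp
\Tr[\phi_T(h)-\phi_T(h_0)]\Big\rangle_{\!\nn} .
\label{eq:Omega}
\end{equation}
Here $\phi_T(E)=-T\ln(1+e^{-E/T})$, $h_0$ is $h$ at $\Delta=0$, and
$\langle\cdots\rangle_\nn$ is the average over directions. The effective
coupling $\tilde g$ and the logarithmic cutoff are eliminated in favor of
$T_0$, which we evaluate later.

The terms omitted from Eq.~(\ref{eq:Omega}) vanish in our limit. On a
path of length $\ell$, the band curvature, the bending of the path and
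the nonlinearity of $k_\uparrow-k_\downarrow$ each change the pair phase
by $O(\epsilon)$. The local value of $\ln T_0$ changes by
$O(\epsilon\ln N)$. Orbits reflected by the trap are exponentially
damped, since $T/\omega_\sigma\sim\tau N^{1/6}$. Fermi liquid corrections
are $O(k_0|a|)$. Gap fluctuations are small because the condensation
energy in a volume $\ell^3$ is of order $T_0/\epsilon^2$. Far from the
shell, the mismatch exceeds the bulk FFLO limit and the gas is normal.
Below, $T=0$ means $\tau\to0$ after $N\to\infty$.

Two properties of Eq.~(\ref{eq:Omega}) hold for gaps of any size and
shape. The first is that the mass ratio drops out. At a Matsubara
frequency $\omega_n>0$, the upper component of $h_0$ propagates only
forward and the lower one only backward. Each propagator depends on its
velocity only through $v_\sigma^{-1}e^{-\omega_n|s-s'|/v_\sigma}$. Every
term in the expansion of $\ln\det(i\omega_n-h)$ in $\Delta$ is a closed
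loop that alternates between the components, and its forward and
backward lengths are equal. The velocities thus enter only through
$1/v_\uparrow+1/v_\downarrow=2/v$ and
$\Delta/\sqrt{v_\uparrow v_\downarrow}$. These loops fix the determinant,
which is an entire function of the amplitude of $\Delta$. After rescaling
$\Delta$, we may therefore set $v_\uparrow=v_\downarrow=v$. In units of
$\ell$ and $v/\ell$, the only parameters left are $\tau$ and $\tau_0$.

The second property is that heating never restores pairing. We show this
with a version of Maldague's averaging over the chemical potential
\cite{Maldague}. The Fourier transform of $-\phi_T''$ is
$\pi Tt/\sinh\pi Tt=\prod_{j\ge1}(1+T^2t^2/j^2)^{-1}$. For $T'>T\ge0$, the
transform at $T'$ divided by that at $T$ is
\[
\prod_{j\ge1}\Big[c+\frac{1-c}{1+T'^2t^2/j^2}\Big],
\qquad c=\frac{T^2}{T'^2}.
\]
Each factor is the Fourier transform of a probability distribution, and
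so is the product. Calling that distribution $W$, we have
$\phi_{T'}(E)=\int\dd W(\delta)\,\phi_T(E+\delta)$. By Eq.~(\ref{eq:h}),
adding $\delta$ to $h$ merely translates $x$ by $2\ell^2\delta/v$. Hence
\begin{equation}
\Omega_{T'}[\Delta]=\int\dd W(\delta)\,\Omega_T[\Delta_\delta],
\label{eq:mono}
\end{equation}
where $\Delta_\delta$ is a translate of $\Delta$. If the normal state is
globally stable at $T$, it is so at every higher temperature. The same
holds for linear stability. In a uniform polarized gas, by contrast, the
instability line can be reentrant \cite{Pini}.

We now derive the equation for $T_c$, defined by the onset of the pairing
instability. From here until Eq.~(\ref{eq:global}) we set $\ell=1$. The
upper and lower eigenfunctions of $h_0$ are
$e^{i\kappa s-\frac i2\int x\,\dd s}$ and
$e^{i\kappa's+\frac i2\int x\,\dd s}$, with energies $\xi=v\kappa$ and
$-\xi'=-v\kappa'$. The matrix element $\Delta_{\kappa\kappa'}$ between them
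is the component of $\Delta$ along the eigenfunction of
\[
\Lambda_\nn=x-i\nn\cdot\nabla
\]
with eigenvalue $\kappa-\kappa'$. For any function $F$, the sum of
$F(\xi,\xi')|\Delta_{\kappa\kappa'}|^2$ over states and lines is therefore
\begin{equation}
\nu\!\int\!\dd^3r\,\Delta^*\langle\tilde F(\Lambda_\nn)\rangle_\nn\Delta,
\quad
\tilde F(\Lambda)=\!\int\!\dd\xi\,F(\xi,\xi-v\Lambda),
\label{eq:sum}
\end{equation}
with $\nu=k_0^2/2\pi^2v$. To second order in $\Delta$, the trace term of
Eq.~(\ref{eq:Omega}) is minus this sum, with
$F=[1-f(\xi)-f(\xi')]/(\xi+\xi')$ and $f$ the Fermi function. In this case
\[
\tilde F=\mathrm{Re}\sum_{\omega_n>0}\frac{4\pi T}{2\omega_n+iv\Lambda}
=\int_0^\infty\!\dd t\,w(t)\cos\Lambda t ,
\]
where $w(t)=\tau/\sinh\tau t$. The divergence at small $t$ is removed by
the uniform relation $1/|\tilde g|-\nu\tilde F(0)=\nu\ln(T/T_0)$. We obtain
\begin{eqnarray}
\Omega_T^{(2)}&=&\nu\int\dd^3r\,\Delta^*[\ln(T/T_0)+H]\Delta,\nonumber\\
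H&=&\int_0^\infty\dd t\,w(t)\,\langle1-\cos t\Lambda_\nn\rangle_\nn .
\label{eq:H}
\end{eqnarray}
Let $\mathcal E(\tau)$ be the bottom of the spectrum of $H$. The $T_c$
curve is then, in parametric form,
\begin{equation}
T_c/T_0=e^{-\mathcal E(\tau)},\qquad \tau_0=\tau e^{\mathcal E(\tau)} .
\label{eq:Tc}
\end{equation}
Since $w$ decreases with $\tau$, so does $\mathcal E$. By
Eq.~(\ref{eq:mono}), $\tau e^{\mathcal E}$ does not decrease. Thus
$T_c/T_0$ rises monotonically with $\tau_0$, starting from zero at
$\tau_c=\lim_{\tau\to0}\tau e^{\mathcal E}$.

Equation~(\ref{eq:H}) resembles the Helfand-Werthamer equation for the
upper critical field \cite{HW}, but Landau levels do not diagonalize it.
It conserves the momentum $\mathbf Q$ parallel to the shell, and $Q\ne0$
describes a tangential FFLO modulation. For large $\tau$ we expand the
cosine and get an oscillator,
$H\simeq7\zeta(3)[x^2+(Q^2-\partial_x^2)/3]/4\tau^2$. Its ground state has
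$Q=0$ and gives the leading correction to the LDA,
\begin{equation}
\frac{T_c}{T_0}=1-\frac{7\zeta(3)}{4\sqrt3\,\tau_0^2}+O(\tau_0^{-4}).
\label{eq:GL}
\end{equation}

For all $\tau$, the curve is enclosed by two explicit integrals,
\begin{eqnarray}
\mathcal E&\le&\int_0^\infty\!\dd t\,w(t)
\Big[1-\int_0^1\!\dd u\,e^{-t^2(b+u^2/b)/4}\Big],\quad
\label{eq:upper}\\
\mathcal E&\ge&\int_0^\infty\!\dd t\,w(t)\,[1-B(t^2/2)] .
\label{eq:lower}
\end{eqnarray}
Here $b>0$ is arbitrary, and $B(z)$ is any nonincreasing function with
$B(z)\ge\sinc^2z$, where $\sinc z=(\sin z)/z$. The upper bound is the
expectation value of $H$ for $\Delta=e^{-x^2/2b}$, with $u=|n_x|$.

To prove the lower bound, fix $\mathbf Q$ and let $\psi(q)$ be the Fourier
transform of $\Delta$ in $x$. We have
$\langle e^{it\Lambda_\nn}\rangle_\nn
=e^{itx/2}\sinc(t|\nabla|)e^{itx/2}$. This operator moves $q$ to $q'=q+t$
with amplitude
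\[
S=\sinc\Big[|q-q'|\sqrt{(q+q')^2/4+Q^2}\Big].
\]
Each pair of momenta contributes to $\langle\psi|H|\psi\rangle$ through the
symmetric combination
$|\psi(q)|^2+|\psi(q')|^2-2S\,\mathrm{Re}\,\psi^*(q)\psi(q')$. We order
the pair by absolute value and complete the square, in the spirit of
proofs of Hardy inequalities \cite{FS}:
\begin{multline}
\langle\psi|H|\psi\rangle=\frac12\iint_{|q'|>|q|}\dd q\,\dd q'\,w(|q-q'|)\\
\times\big[|\psi(q')-S\psi(q)|^2+(1-S^2)|\psi(q)|^2\big].
\label{eq:square}
\end{multline}
Drop the first term, and put $z=(q'^2-q^2)/2$ and $t_\pm=|q'|\pm|q|$. The
argument of $S$ is at least $z$, so $S^2\le B(z)$ for every $Q$. Summing
over the two signs of $q'$, the coefficient of $|\psi(q)|^2$ is at least
\begin{equation}
\int_0^\infty\dd z\,[1-B(z)]\,\frac{w(t_+)+w(t_-)}{t_++t_-}.
\label{eq:coef}
\end{equation}
Write $w(t)=\varphi(t^2)/t$. The function
$\varphi(y)=\prod_j(1+\tau^2y/\pi^2j^2)^{-1}$ is log-convex, hence convex.
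Using $t_+t_-=2z$ and Jensen's inequality,
\[
\frac{w(t_+)+w(t_-)}{t_++t_-}
=\frac{t_-\varphi(t_+^2)+t_+\varphi(t_-^2)}{2z\,(t_++t_-)}
\ge\frac{\varphi(2z)}{2z}.
\]
The right side is independent of $q$. Setting $z=t^2/2$ in
Eq.~(\ref{eq:coef}) now gives Eq.~(\ref{eq:lower}).

Next we evaluate the threshold. We cut off Eq.~(\ref{eq:lower}) at small
$t$, use $\int_t^\infty w\,\dd t'=\ln\coth(\tau t/2)$, and let $\tau\to0$.
The result is
\[
\tau_c\ge\sqrt2\,e^{-J/2},\qquad
J=\lim_{\delta\to0}\Big[\ln\delta+\int_\delta^\infty\frac{B(z)}{z}\dd z\Big].
\]
Choose $B=\sinc^2z$ for $z\le5/2$, and $B=\min(d^2,z^{-2})$ beyond, with
$d=\sinc\frac52=0.2394$. This is allowed because $|\sinc z|<0.22$ for
$z\ge\pi$. A primitive of $z^{-1}\sinc^2z$ is
$\mathrm{Ci}(2z)-\sinc2z-\frac12\sinc^2z$. With $\gamma$ denoting Euler's
constant,
\[
J=\tfrac32-\gamma-\ln2+\mathrm{Ci}(5)-\sinc5-d^2\ln\sin\tfrac52=0.2608 .
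\]
Hence $\tau_c>1.24$.

For the opposite bound we use
\[
\lim_{\tau\to0}(H+\ln\tau)=\langle\ln(2e^\gamma|\Lambda_\nn|)\rangle_\nn .
\]
We take $Q=0$ and restrict this operator to the oscillator states
$|0\rangle$ and $|4\rangle$ built on $e^{-x^2}$. In their canonical
variables $X,P$, we have
$\Lambda_\nn=(\frac12+2n_x^2)^{1/2}(X\cos\theta+P\sin\theta)$, with
$\tan\theta=2n_x$. The rotation by $\theta$ leaves diagonal matrix elements
unchanged and multiplies the off-diagonal ones by $e^{\pm4i\theta}$.
Gaussian integrals give
\begin{gather*}
\langle0|\ln|X||0\rangle=-\gamma/2-\ln2,\quad
\langle4|\ln|X||0\rangle=-1/\sqrt6,\\
\langle4|\ln|X||4\rangle=\langle0|\ln|X||0\rangle+4/3 .
\end{gather*}
The two averages over directions are
\begin{align*}
L&=\langle\ln(\tfrac12+2n_x^2)\rangle_\nn=\ln\tfrac52-2+\arctan2,\\
C&=\langle\cos4\theta\rangle_\nn=\tfrac95-2\arctan2 .
\end{align*}
The lower eigenvalue of the $2\times2$ matrix yields
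\[
\ln\tau_c\le\frac{\gamma+L}{2}+\frac23-\sqrt{\frac49+\frac{C^2}{6}}=0.2792 .
\]
Thus $\tau_c<1.33$, which completes the proof of Eq.~(\ref{eq:main}).

Linear stability is not sufficient in an imbalanced gas, where
transitions can be of first order. We therefore bound the full
potential, starting at $T=0$. On a given line, let $\Pi$ and $\Pi_0$
project onto the negative energies of $h$ and $h_0$, and let
$R=\Pi-\Pi_0$. The energy of the line changes by
$\Tr\,h_0R+\Tr(h-h_0)R$. Denote by $R_{++}\ge0$ and $R_{--}\le0$ the blocks
of $R$ within the positive and the negative energies of $h_0$. The
relation $\Pi^2=\Pi$ gives $R^2=R_{++}-R_{--}$ \cite{Bach}. In the
eigenbasis of $h_0$, therefore,
\begin{equation}
\Tr\,h_0R=\Tr|h_0|R^2=\tfrac12\sum_{ij}(|E_i|+|E_j|)|R_{ij}|^2 .
\label{eq:R}
\end{equation}

The terms with $i,j$ of the same species can be bounded by the others.
Let $Y=|h_0|^{1/4}R_{++}|h_0|^{1/4}$, and let $\sigma_3=\pm1$ on the two
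species. Both $Y$ and $\sigma_3Y\sigma_3$ are positive, so
$\Tr(Y\sigma_3Y\sigma_3)\ge0$. Within the positive energies this reads
\[
\sum_{\rm same}\sqrt{E_iE_j}\,|R_{ij}|^2\ge
2\sum_{i\in\uparrow,\,j\in\downarrow}\sqrt{E_iE_j}\,|R_{ij}|^2 .
\]
The same argument applies to $-R_{--}$. Since
$\frac12(|E_i|+|E_j|)\ge\sqrt{|E_iE_j|}$, Eq.~(\ref{eq:R}) is at least
$\sum_{i\in\uparrow,j\in\downarrow}D_{ij}|R_{ij}|^2$. In terms of $\xi=E_i$
and $\xi'=-E_j$,
\[
D=\begin{cases}
|\xi|+|\xi'|,&\xi\xi'>0,\\
\big(\sqrt{|\xi|}+\sqrt{|\xi'|}\big)^2,&\xi\xi'<0 .
\end{cases}
\]
The pairing energy is $2\,\mathrm{Re}\sum\Delta_{ij}^*R_{ij}$. Minimizing
over each $R_{ij}$ shows that the energy of the line falls by at most
$\sum|\Delta_{ij}|^2/D_{ij}$.

This sum has the form of Eq.~(\ref{eq:sum}), with $F=1/D$. Its part with
$\xi\xi'>0$ is exactly the second order term at $T=0$. The rest adds to
$\tilde F$ a constant independent of $\Lambda$,
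\[
\int_0^1\frac{\dd y}{(\sqrt y+\sqrt{1-y})^2}=\frac\pi2-1 .
\]
Consequently
\begin{equation}
\Omega_T[\Delta]\ge\nu\Big(\ln\frac{\tau_c}{\tau_0}+1-\frac\pi2\Big)
\int\dd^3r\,|\Delta|^2
\label{eq:global}
\end{equation}
at $T=0$, and Eq.~(\ref{eq:mono}) extends this to every $T$. As
$1.24\,e^{1-\pi/2}>0.70$, every paired state lies above the normal state
when $\tau_0<0.70$. Whatever the order of the transition, the sandwich
phase ends at a universal $\tau_0$ between $0.70$ and $1.33$.

To obtain the $T$--$p$ phase diagram we need $T_0$, including its
prefactor. For a uniform mixture with equal Fermi momenta $k$, Baranov,
Lobo and Shlyapnikov \cite{BLS} found the transition temperature
\[
\frac{8e^{\gamma-2}}{\pi}\frac{k^2}{2\sqrt{m_\uparrow m_\downarrow}}
\exp\Big(-\frac{\pi}{2k|a|}-G\Big),
\]
with relative error $O(k|a|)$. The particle-hole correction $G$ depends
only on the mass ratio and is given in closed form by their Eqs.~(17) and
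(18). It equals $(1+\ln4)/3$ for equal masses and about $1.05$ for
$^6$Li--$^{40}$K.

The Hartree shift of $k_0$ contributes at the same order. With
$g=2\pi a/m_r$, it adds $2m_\sigma g[n_0I_\sigma-n_{\bar\sigma}(r)]$ to
Eq.~(\ref{eq:TF}). Here $\bar\sigma$ is the other species,
$n_\sigma=k_\sigma^3/6\pi^2$ and $n_0=k_0^3/6\pi^2$. Conservation of
$N_\sigma$ fixes
\[
I_\sigma=\frac{\int\dd^3r\,k_\sigma n_{\bar\sigma}}
{n_0\int\dd^3r\,k_\sigma},
\]
evaluated with the profiles of Eq.~(\ref{eq:TF}). Eliminating $r_0^2$
between the two profiles gives
$\delta k_0^2=(\lambda^2\delta k_\downarrow^2-\delta k_\uparrow^2)/(\lambda^2-1)$.
Hence $\ln T_0$ changes by
\[
\eta=\frac{\pi\,\delta k_0^2}{4k_0^3|a|}
=\frac{\lambda^2m_\downarrow(1-I_\downarrow)-m_\uparrow(1-I_\uparrow)}
{6m_r(\lambda^2-1)} .
\]
Altogether,
\begin{equation}
\tau_0=\frac{8e^{\gamma-2}\,m}{\sqrt{m_\uparrow m_\downarrow}}\,k_0\ell\,
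\exp\Big(-\frac{\pi}{2k_0|a|}+\eta-G\Big).
\label{eq:tau0}
\end{equation}
Equations~(\ref{eq:cross}), (\ref{eq:ell}), (\ref{eq:Tc}) and
(\ref{eq:tau0}) determine $T_c(p)$ with no adjustable parameter.

Since $k_0\ell\propto N^{1/6}$, there is a critical atom number
$N_c\propto(E_F/T_0)^6$. Equivalently, the shell survives only up to
\begin{equation}
\frac1{k_0|a|}=\frac{\ln N}{3\pi}+O(1).
\label{eq:ac}
\end{equation}
The superfluid core of a balanced gas requires only $T_0\gg\omega$, up to
a logarithmic factor \cite{BP}, or $N\gg(E_F/T_0)^3$. The difference
arises because the Fermi surfaces separate linearly with the distance
from the shell.

Consider the BCS example of Ref.~\cite{Wang}: $^6$Li--$^{40}$K with
$\omega_\uparrow=\omega_\downarrow$, $p=-0.25$ and $1/k_Fa=-0.5$. Here
$A_-=6.273$, $A_+=4.980$ and $k_0=0.501k_F$. If $\eta$ and $G$ are omitted,
as in that work, then $\tau_0^2=0.0458\,(3N)^{1/3}$. The instability then
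disappears below $N_c\approx(1.3\text{--}1.9)\times10^4$. Including
$G\approx1.05$ and $\eta\approx0.13$ (from $I_\downarrow\approx0.35$ and
$I_\uparrow\approx1.07$) raises this to $(3\text{--}5)\times10^6$. Because
$k_0|a|\approx1$ at this point, these numbers are only indicative. They
grow rapidly toward weak coupling, by a further factor of
$1.2\times10^4$ at $1/k_Fa=-1$.

The dependence on the other parameters also differs from the LDA. As
$p$ approaches $p_0$, $k_0$ tends to zero, so the $T_c$ line ends before
the density crossing does. At fixed $N$, $p$, $k_Fa$ and
$\omega_\uparrow/\omega_\downarrow$, Eq.~(\ref{eq:cross}) gives
$k_0/k_F\propto\lambda^{-1/2}$ for a large mass ratio. Then $\tau_0$ falls
exponentially with $\sqrt\lambda$. The lower threshold in mass ratio found
in Ref.~\cite{Wang} is thus accompanied by an upper one.

The shape of the trap matters as well, although it scales out of the LDA
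\cite{Pini}. Let both species have the aspect ratio
$\alpha=\omega_\perp/\omega_z>1$, at fixed geometric mean frequencies. The
crossing surface is then an ellipsoid, on which $k_0$ and $T_0$ are
constant. Its radii of curvature greatly exceed $\ell$ as $N\to\infty$, so
our results apply at each point. Relative to the sphere, the gradient
$\ell^{-2}$ is multiplied by $\alpha^{-2/3}$ at the two tips and by
$\alpha^{1/3}$ on the equator. Pairing therefore starts at the tips, and
$N_c$ is lowered by a factor $\alpha^2$. The values of $\tau_0$ at the tips
and on the equator have the ratio $\sqrt\alpha$. For $\alpha\ge3.7$ there
is a range of $N$ in which the former exceeds $1.33$ and the latter is
below $0.70$. In this range the superfluid forms two caps, separated by a
normal belt down to $T=0$.

Some limits of the analysis should be stated. The reduction to
Eq.~(\ref{eq:Omega}) rests on the usual quasiclassical power counting,
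while the bounds are exact inequalities for that functional. We have not
shown that the onset at low $T$ is continuous, or that it occurs at
$Q=0$. Equations~(\ref{eq:global}) and (\ref{eq:lower}) bound the effect of
either alternative. The theory requires $T_0\ll E_F$, so it does not cover
the unitary and molecular regimes of Ref.~\cite{Wang}. It also excludes
the narrow range near $p=-p_0$ where $r_0\lesssim\ell$ and the shell merges
into a core.

In summary, the sandwich phase of a weakly coupled Fermi mixture is
governed by the single parameter $\tau_0$ of Eq.~(\ref{eq:tau0}). Its
pairing instability follows a universal curve that reaches zero
temperature at $\tau_c$, which we have located to within $4\%$. The shell
needs roughly the square of the atom number that suffices for a core.
Experiments seeking it on the BCS side should benefit from elongated
traps, which reduce that number by the square of the aspect ratio.

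\end{document}
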